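\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lann}{lann}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Quotient rings of FPF rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16D50, 16S85; Secondary 16L60, 16U20}
\keywords{faithful module, generator, FPF ring, classical ring of quotients, self-injective ring, thin ring}

\begin{abstract}
We settle Faith's conjecture that every FPF ring has a self-injective classical ring of quotients. The classical ring of quotients always exists, but it need not be self-injective, even for a local ring. It is self-injective if and only if every one-sided regular element is regular. The positive results follow from a structure theorem: every right FPF ring is thin and has a flat injective hull.
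\end{abstract}
\maketitle

\section{Introduction}
We consider associative rings with identity. Recall that a ring $R$ is \emph{right FPF} (finitely pseudo-Frobenius) if every finitely generated faithful right $R$-module is a generator, and that it is \emph{FPF} if both $R$ and $R^{op}$ are right FPF. An element $c$ is \emph{right regular} if $cx=0$ implies $x=0$, \emph{left regular} if $xc=0$ implies $x=0$, and \emph{regular} if it is both. By \emph{self-injective} we mean left and right self-injective.

Examples of FPF rings include quasi-Frobenius rings, Pr\"ufer domains and commutative self-injective rings. The general reference is the book of Faith and Page \cite{FP}. Faith conjectured that
\begin{quote}
\emph{every FPF ring has a self-injective classical ring of quotients,}
\end{quote}
see \cite{FP,Fat88}. This is known for commutative rings \cite{Fai79}, for semiprime rings \cite{Bur} and for noetherian rings \cite{Fat85}. Page \cite{Pag83} proved it for semiperfect rings whose one-sided regular elements are regular, see also \cite{Fat87}, and Faticoni \cite{Fat88} gave a partial answer for rings of finite uniform dimension.

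The conjecture makes two assertions: that the quotient ring exists, and that it is self-injective. In section~\ref{s:example} we show that the second one is false.

\begin{thm}\label{t:example}
There is a local FPF ring $R$ which is its own classical ring of quotients, and which is left self-injective but not right self-injective.
\end{thm}

It follows that $R\times R^{op}$ is an FPF ring whose classical ring of quotients is self-injective on neither side.

The rest of the paper determines what is true in general. A ring is \emph{right thin} if there is a bound on the number of summands in a direct sum of pairwise isomorphic non-zero right ideals. Thin FPF rings are studied in \cite[Chapter 5]{FP}. In sections~\ref{s:ideals}--\ref{s:embed} we prove the following.

\begin{thm}\label{t:structure}
Let $R$ be a right FPF ring and let $E$ be the injective hull of $R_R$.
\begin{itemize}
\item[(i)] $R$ is right thin.
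\item[(ii)] For every finitely generated submodule $M$ of $E$ there is an automorphism $h$ of $E$ with $h(M)\subseteq R$. In particular $E$ is flat.
\end{itemize}
\end{thm}

This extends results of Page for von Neumann regular rings \cite{Pag78} and semiperfect rings \cite{Pag83}, and of Burgess for nonsingular rings \cite{Bur}. In section~\ref{s:criterion} we deduce that Page's hypothesis on regular elements is the only obstruction to self-injectivity, with no finiteness assumption on the ring.

\begin{thm}\label{t:criterion}
For a right FPF ring $R$ the following are equivalent:
\begin{itemize}
\item[(i)] every right regular element of $R$ is regular;
\item[(ii)] the maximal right ring of quotients of $R$ is right self-injective;
\item[(iii)] $R$ has a classical left ring of quotients, and it is right self-injective.
\end{itemize}
In this case the rings in (ii) and (iii) coincide.
\end{thm}

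Finally, in section~\ref{s:ore} we prove the first assertion of the conjecture.

\begin{thm}\label{t:ore}
Every FPF ring has a classical left and right ring of quotients. It is self-injective if and only if every left or right regular element is regular.
\end{thm}

The proofs use standard facts about injective modules, orders and Hahn series, which are recalled where they are needed. They do not depend on the earlier results about FPF rings.

\section{A counterexample}\label{s:example}
In this section we prove Theorem~\ref{t:example}. The ring is a trivial extension of a valuation domain by an injective module, as in Osofsky's example of a pseudo-Frobenius ring \cite{Oso}, but with one of the two actions twisted. A twist was also used by Dischinger and M\"uller \cite{DM} to show that the pseudo-Frobenius property is not left-right symmetric.

We need two facts about the field $k((t^\Gamma))$ of Hahn series over a field $k$, with exponents in an ordered abelian group $\Gamma$, see \cite{Kap,Mac}. It is spherically complete, meaning that every chain of balls has a common point. It is algebraically closed if $k$ is algebraically closed and $\Gamma$ is divisible.

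Let $\Gamma=\bigoplus_{i\ge0}\Q\epsilon_i$, where an element is positive if its last non-zero coordinate is positive. Let $K=\C((t^\Gamma))$, with valuation ring $A$ and maximal ideal $\m$. Setting $\Gamma'=\bigoplus_{i\ge1}\Q\epsilon_i$ and collecting terms, we have
\[
K=F((t^{\Gamma'})),\qquad F=\C((t^{\Q\epsilon_0})).
\]
Let $B$ be the valuation ring for this second description of $K$. It is a localization of $A$, its maximal ideal is contained in $A$, and $t^{\epsilon_0}\in\m$ is a unit in $B$.

The field $F$ is algebraically closed, of characteristic zero and of cardinality $2^{\aleph_0}$, so $F\cong\C$. Also $\Gamma'\cong\Gamma$ as ordered groups. These isomorphisms give an automorphism $\sigma$ of $K$ with $\sigma(B)=A$. Thus
\begin{equation}\label{e:sigma}
\m\subseteq\sigma(A)\subseteq A,\quad\text{and $A$ is a localization of $\sigma(A)$.}
\end{equation}
Let $W=K/A$. The next lemma is well known.

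\begin{lem}\label{l:W}
$W$ is an injective $A$-module and $\End_A(W)=A$.
\end{lem}

\begin{proof}
Let $I$ be a non-zero ideal of $A$ and let $\phi:I\to W$ be a homomorphism. For $0\ne a\in I$ write $\phi(a)=ax_a+A$ with $x_a\in K$. The balls $x_a+a^{-1}A$ form a chain. If $x$ is a common point, then $\phi(a)=ax+A$ for all $a$. Thus $W$ is injective by Baer's criterion.

Let $\phi\in\End_A(W)$. For $0\neq a\in A$ we have $\phi(a^{-1}+A)=x_aa^{-1}+A$ for some $x_a\in A$. The balls $x_a+aA$ form a chain, and $\phi$ is multiplication by a common point. Finally, $W$ is faithful.
\end{proof}

We make $W$ into an $A$-$A$-bimodule, with the usual action on the right and the action through $\sigma$ on the left. Let $R=A\oplus W$ be the trivial extension, so
\[
(a,w)(b,v)=(ab,\ \sigma(a)v+wb).
\]
This is a local ring with radical $\m\oplus W$. We regard $A$ as a subring and $W$ as an ideal.

\begin{lem}\label{l:freeelement}
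Every finitely generated faithful left or right $R$-module has a submodule isomorphic to $R$.
\end{lem}

\begin{proof}
The $A$-submodules of $W$, for the usual action, form a chain of two-sided ideals of $R$. We claim that every non-zero one-sided ideal contains a non-zero member of this chain.

If it contains an element $(a,w)$ with $a\ne0$, then it contains $W$, since $\sigma(a)W=Wa=W$. A right ideal contained in $W$ belongs to the chain. A left ideal containing $0\neq w\in W$ contains $\m w$ by \eqref{e:sigma}, and $\m w\ne0$ since $\Gamma$ has no least positive element. This proves the claim.

Now suppose that a module has finitely many generators, each with non-zero annihilator. By the claim, a non-zero ideal kills all of the generators, so the module is not faithful.
\end{proof}

\begin{lem}\label{l:left}
$R$ is left self-injective and left FPF.
\end{lem}

\begin{proof}
By Lemma~\ref{l:W} and \eqref{e:sigma}, the module $W$ is injective over $\sigma(A)$, and its $\sigma(A)$-endomorphisms are the multiplications by elements of $A$. Thus $\Hom_A({}_AR,{}_AW)$ is an injective left $R$-module, and its elements are the maps
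\[
(a,w)\mapsto\sigma(a)v+wb
\]
for unique $b\in A$ and $v\in W$. This map is right multiplication by $(b,v)$ followed by the projection onto $W$. Hence $\Hom_A({}_AR,{}_AW)\cong{}_RR$, and $R$ is left self-injective. By Lemma~\ref{l:freeelement}, every finitely generated faithful left module has $R$ as a direct summand.
\end{proof}

\begin{lem}\label{l:right}
$R$ is right FPF.
\end{lem}

\begin{proof}
The right $R$-module $E=\Hom_A(R_A,W_A)$ is injective. Since $A=\sigma(B)$, its elements are the maps $(a,w)\mapsto\sigma(x)w+ua$ for unique $x\in B$ and $u\in W$. This identifies $E$ with $B\oplus W$, with the action
\[
(x,u)(b,v)=(xb,\ \sigma(x)v+ub).
\]
In particular $R$ is a submodule of $E$.

Let $N$ be a finitely generated submodule of $E$ containing $R$. Then $N/W$ is a finitely generated $A$-submodule of $B$ containing $1$, so it equals $xA$ for a unit $x$ of $B$. As $\sigma(x)$ is a unit of $A$, the map $R\to N$, $r\mapsto(x,0)r$, is an isomorphism.

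Let $M$ be a finitely generated faithful right module. By Lemma~\ref{l:freeelement} and the injectivity of $E$, there is a map $M\to E$ whose image contains $R$. This image is isomorphic to $R$, so $M$ is a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
The ring $R$ is FPF and left self-injective by Lemmas~\ref{l:left} and~\ref{l:right}. If $(a,w)$ is not a unit, then $a\in\m$, so there is $0\ne v\in W$ with $va=0$, and $(0,v)(a,w)=0$. Thus every regular element is a unit, and $R$ is its own classical ring of quotients.

The element $c=(t^{\epsilon_0},0)$ is right regular, because $\sigma(t^{\epsilon_0})$ is a unit of $A$. If $R$ were right self-injective, then the map $cR\to R$, $cr\mapsto r$, would extend to $R$, and $c$ would have a left inverse. But $c$ is in the radical.
\end{proof}

\section{Ideals in right FPF rings}\label{s:ideals}
From here to the end of section~\ref{s:criterion}, $R$ is a non-zero right FPF ring and modules are right modules. An ideal is two-sided, and we call it \emph{essential} if it is essential as a right ideal.

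Recall that $M$ is a generator if and only if its \emph{trace}, the sum of the images of all maps $M\to R$, is equal to $R$. The \emph{core} of a right ideal $N$ is the largest ideal contained in it. This is the annihilator of $R/N$, and the trace of $R/N$ is $\lann(N)R$, where $\lann$ denotes the left annihilator. The arguments in the next lemma are standard in the subject, see \cite{FP}.

\begin{lem}\label{l:ideals}
Let $I$ be an ideal.
\begin{itemize}
\item[(i)] If $J$ is an ideal with $I\cap J=0$, there is $b\in R$ with $(1-b)I=0$ and $bJ=0$.
\item[(ii)] If $I$ has non-zero intersection with every non-zero ideal, then $I$ is essential.
\item[(iii)] If $J$ is maximal among the ideals with $I\cap J=0$, then $I\oplus J$ is essential.
\item[(iv)] The core of an essential right ideal is essential.
\end{itemize}
\end{lem}

\begin{proof}
(i) The module $R/I\oplus R/J$ is faithful, so $\lann(I)+\lann(J)=R$.

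(ii) Choose a right ideal $N$ with $I\oplus N$ essential. Its core is zero, so $1=\sum a_ir_i$ with $a_iN=0$. The elements $x$ with $r_ix\in I\oplus N$ for all $i$ form an essential right ideal, and they satisfy $x=\sum a_ir_ix\in I$.

(iii) By maximality, $I\oplus J$ satisfies the hypothesis of (ii).

(iv) Let $N$ be an essential right ideal, and let $J$ be an ideal which meets its core in zero. Then $R/N\oplus R/J$ is faithful, so $1=a+b$ with $a\in\lann(N)R$ and $bJ=0$. Now $a$ kills an essential right ideal and acts as the identity on $J$, so $J=0$. Thus (ii) applies to the core of $N$.
\end{proof}

\section{The endomorphism ring of the injective hull}\label{s:endo}
Let $E$ be the injective hull of $R$, let $H=\End_R(E)$, acting on the left, and let $S=H/J(H)$. We write $\ov h$ for the class of $h\in H$. By Utumi's theorem, $J(H)$ consists of the maps with essential kernel, $S$ is von Neumann regular and right self-injective, and idempotents lift from $S$ to $H$, see \cite[Theorem 13.1]{Lam}.

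For $q\in E$ we define $\ov q=\ov h$, where $h\in H$ is any map with $h(1)=q$. This is well defined since $R$ is essential in $E$. The map $q\mapsto\ov q$ is additive and surjective, with $\ov{h(q)}=\ov h\,\ov q$ and $\ov{qr}=\ov q\,\ov r$. It restricts to a ring homomorphism $R\to S$, whose image we denote by $\ov R$. If $h(1)\in R$, then $h$ acts on $R$ as left multiplication by $h(1)$.

If $M\subseteq E$ is finitely generated and faithful, then it is a generator, and maps $M\to R$ extend to $E$. Thus there are $h_k\in H$ and $m_k\in M$ with
\begin{equation}\label{e:gen}
h_k(M)\subseteq R\quad\text{and}\quad \sum\nolimits_k\ov h_k\,\ov m_k=1.
\end{equation}

For a submodule $X$ of $E$ we define
\[
[X]=\{\ov h\in S : h^{-1}(X)\text{ is essential in }E\}.
\]
If $e\in H$ is a projection onto an injective hull of $X$, then $[X]=\ov eS$. The following properties are immediate from these two descriptions, and we use them freely.
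\begin{itemize}
\item We have $[X]=0$ if and only if $X=0$, and $[X]=S$ if and only if $X$ is essential.
\item We have $[X\cap Y]=[X]\cap[Y]$, and $[X\oplus Y]=[X]\oplus[Y]$ if $X\cap Y=0$.
\item If $h(X)\subseteq Y$, then $\ov h[X]\subseteq[Y]$. Moreover $\ov h[X]=0$ if and only if $X\cap\ker h$ is essential in $X$.
\item Every principal right ideal of $S$ is $[N]$ for some right ideal $N$ of $R$.
\end{itemize}

\begin{lem}\label{l:biregular}
For every $s\in S$ there is a central idempotent $z$ with $SsS=zS$.
\end{lem}

\begin{proof}
First let $e\in H$ be an idempotent such that $\ov eSt\ne0$ for all non-zero $t\in S$. We show that $S\ov eS=S$. Call an ideal $I$ of $R$ \emph{good} if there is a map $I\to eE$ whose kernel has zero core.

Every non-zero ideal $I$ contains a non-zero good ideal. Indeed, there is $h\in H$ with $\ov e\ov h[I]\ne0$, so the restriction $\phi:I\to eE$ of $eh$ has a kernel which is not essential in $I$. Let $I_0$ be the core of this kernel. By Lemma~\ref{l:ideals}(iii) there is an ideal $J$ with $I_0\oplus J$ essential. Then $I_0\oplus(I\cap J)$ is essential in $I$, so $I\cap J\ne0$. The restriction of $\phi$ shows that $I\cap J$ is good.

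Take a maximal independent family of non-zero good ideals $I_\lambda$, with associated maps $\phi_\lambda$. Their sum meets every non-zero ideal. The $\phi_\lambda$ extend to a map $R\to eE$, say $r\mapsto ur$. Suppose that $uT=0$ for a non-zero ideal $T$. Then $T$ contains a finite sum $x_1+\dots+x_m$ with $x_1\neq0$ and $x_i\in I_{\lambda_i}$ for distinct $\lambda_i$. By Lemma~\ref{l:ideals}(i), $T$ contains $x_1$. Hence $T\cap I_{\lambda_1}$ is a non-zero ideal in $\ker\phi_{\lambda_1}$, a contradiction. Thus $uR$ is faithful, and \eqref{e:gen} gives $1\in S\ov uS\subseteq S\ov eS$.

Now let $s$ be arbitrary. In a regular right self-injective ring, right annihilators are closed right ideals, so they are generated by idempotents. Thus $\{t:sSt=0\}=(1-z)S$ for an idempotent $z$, which is central since this is an ideal and $S$ is semiprime. Note that $s=sz$. Choose an idempotent $e\in H$ with $\ov eS=sS+(1-z)S$. The first part applies to $e$, and gives $S=SsS+(1-z)S$. Hence $SsS=zS$.
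\end{proof}

We write $z(s)$ for the idempotent in the lemma. For $X\subseteq E$, let $z(X)$ be the central idempotent with $S[X]=z(X)S$.

Isomorphic submodules $X,Y$ have $z(X)=z(Y)$. Indeed, if $h,g\in H$ extend inverse isomorphisms $X\to Y$ and $Y\to X$, then $(\ov h\ov g-1)[Y]=0$, so $[Y]\subseteq\ov h[X]$, and similarly $[X]\subseteq\ov g[Y]$.

\begin{lem}\label{l:central}
If $I$ is an ideal of $R$, then $[I]$ is generated by a central idempotent.
\end{lem}

\begin{proof}
Choose an ideal $J$ with $I\oplus J$ essential. There is an idempotent $f\in S$ with $[I]=fS$ and $[J]=(1-f)S$. Both right ideals are stable under left multiplication by $\ov R$, so $f$ commutes with $\ov R$.

Let $z=z(f)z(1-f)$. Then $zf\in fS(1-f)S$ and $z(1-f)\in(1-f)SfS$. Hence $z\in\sum_j\ov q_jS$ for finitely many $q_j\in E$, with each $\ov q_j$ in $fS(1-f)$ or $(1-f)Sf$. Let $M=R+\sum_jq_jR$.

If $h\in H$ satisfies $h(M)\subseteq R$, then $\ov h$ and $\ov h\,\ov q_j$ lie in $\ov R$, so they commute with $f$. But $\ov h\,\ov q_j$ lies in $fS(1-f)$ or $(1-f)Sf$, so it is zero. Thus $\ov hz=0$. Now \eqref{e:gen} gives $z=0$. Since $fS(1-f)$ and $(1-f)Sf$ are contained in $zS$, the idempotent $f$ is central.
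\end{proof}

\begin{lem}\label{l:cover}
For every right ideal $N$ there are an ideal $J$ with $N\cap J=0$ and elements $a_1,\dots,a_n\in R$ such that
\[
S=\ov a_1[N]+\dots+\ov a_n[N]+[J].
\]
\end{lem}

\begin{proof}
Choose a right ideal $C$ with $N\oplus C$ essential, and let $J$ be its core. Choose a right ideal $C'$ with $J\oplus C'$ essential in $C$. The core of $C'$ is zero, so $1=\sum a_ir_i$ with $a_iC'=0$. Thus $S=\sum\ov a_iS$. The result follows since $S=[N]\oplus[J]\oplus[C']$, $\ov a_i[J]\subseteq[J]$ and $\ov a_i[C']=0$.
\end{proof}

\begin{lem}\label{l:lift}
Every central idempotent $z$ of $S$ lies in $\ov R$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:cover} to a right ideal $N$ with $[N]=zS$. It gives an ideal $J$ with $S=zS\oplus[J]$, so $[J]=(1-z)S$. In the same way there is an ideal $I$ with $[I]=zS$. Then $I\cap J=0$, and the element $b$ in Lemma~\ref{l:ideals}(i) satisfies $(1-\ov b)z=0$ and $\ov b(1-z)=0$. Thus $\ov b=z$.
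\end{proof}

Recall that a module is \emph{square-free} if it contains no direct sum of two non-zero isomorphic submodules. The next lemma is the main step towards thinness.

\begin{lem}\label{l:squarefree}
Every non-zero right ideal $N$ contains a non-zero square-free right ideal.
\end{lem}

\begin{proof}
Suppose not, and let $z=z(N)$. Given a submodule $Y$ of $N$, take a maximal independent family of direct sums of two non-zero isomorphic submodules of $Y$. Its sum is essential in $Y$, and has the form $Y'\oplus Y''$ with $Y'\cong Y''$. Therefore $z(Y')=z(Y'')=z(Y)$.

Starting with $Y=N$, and repeatedly splitting the second summand, we obtain independent right ideals $N_1,N_2,\dots$ with $z(N_i)=z$ for all $i$. Choose $N_0$ such that $\bigoplus_{i\ge0}N_i$ is essential. The core $I$ of this sum is essential by Lemma~\ref{l:ideals}(iv), so there is $0\ne x\in I\cap N_1$.

Apply Lemma~\ref{l:cover} to $xR$. The finitely many elements $a_ix$ lie in $I$, so they lie in $C=N_0\oplus\dots\oplus N_m$ for some $m$. Thus $S=[C]+[J]$, where $J$ is an ideal with $xR\cap J=0$. By Lemma~\ref{l:central}, $[J]=(1-w)S$ for a central idempotent $w$. It follows that $wS\subseteq[C]$, so
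\[
[N_{m+1}]w\subseteq[N_{m+1}]\cap[C]=0.
\]
Hence $zw=0$. On the other hand $[xR]\cap(1-w)S=0$ gives $[xR]\subseteq wS$, and so $0\ne[xR]\subseteq zwS$. This is a contradiction.
\end{proof}

\begin{lem}\label{l:abelian}
There is an idempotent $f\in S$ such that $SfS=S$ and $fSf$ has no non-zero nilpotent elements.
\end{lem}

\begin{proof}
Let $X$ be a right ideal and let $e\in H$ be a projection onto its injective hull. We first check that $X$ is square-free if and only if the ring $\End_S([X])\cong\ov eS\ov e$ is reduced.

Suppose that $h\in eHe$ has $\ov h\ne0$ and $\ov h^2=0$. There is a non-zero submodule $Y$ of $X\cap h^{-1}(X)\cap\ker h^2$ with $Y\cap\ker h=0$. Then $Y\cong h(Y)$ and $Y\oplus h(Y)\subseteq X$. Conversely, suppose that $Y\oplus Y'\oplus C$ is essential in $X$ with $0\neq Y\cong Y'$. Take $h\in eHe$ which maps $Y$ isomorphically to $Y'$ and kills $Y'\oplus C$. Then $\ov h\neq0$ and $\ov h^2=0$.

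By Zorn's lemma there is a maximal square-free right ideal $X$. If $z(X)\ne1$, then Lemma~\ref{l:squarefree} gives a non-zero square-free right ideal $Y$ with $[Y]\subseteq(1-z(X))S$. The ring $\End_S([X\oplus Y])$ is then the product of two reduced rings, so $X\oplus Y$ is square-free, a contradiction. Thus $z(X)=1$, and we take $f=\ov e$.
\end{proof}

\section{Finitely generated submodules of the injective hull}\label{s:embed}
In this section we prove Theorem~\ref{t:structure}. We work in the Pierce stalks of $S$, a method used by Burgess \cite{Bur} in the nonsingular case.

Let $\X$ be the Stone space of maximal ideals of the Boolean algebra of central idempotents of $S$. It is compact, and its clopen subsets correspond to the central idempotents. For $x\in\X$ let $S_x=S/xS$. We write $s_x$ for the image in $S_x$ of an element $s$ of $S$, $H$ or $R$, and $R_x$ for the image of $R$.

For $s\in S$ we have $s_x=0$ if and only if $z(s)\in x$. Thus the set of $x$ with $s_x=0$ is clopen, and it is the whole of $\X$ only when $s=0$.

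\begin{lem}\label{l:stalks}
\begin{itemize}
\item[(i)] The rings $S_x$ are simple artinian, of bounded length.
\item[(ii)] For $s\in S$, the set of $x$ for which $s_x$ is a unit is clopen, and it equals $\X$ if and only if $s$ is a unit.
\item[(iii)] An element $c\in R$ is right regular if and only if $\ov c$ is a unit. In this case every $h\in H$ with $h(1)=c$ is an automorphism.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $s_x\ne0$, then $z(s)_x=1$, so $S_x$ is simple. Take $f$ as in Lemma~\ref{l:abelian}, and write $1=\sum_{i=1}^ns_ift_i$. A reduced regular ring is strongly regular, so its simple factor rings are division rings. Thus $f_xS_xf_x$ is a division ring, and $f_xS_x$ is a minimal right ideal. Now $S_x=\sum_i(s_if)_xS_x$ has length at most $n$.

(ii) Write $sS=eS$ and $Ss=Se'$ with $e,e'$ idempotent. By (i), $s_x$ is a unit if and only if $(1-e)_x=0$, and also if and only if $(1-e')_x=0$. Both assertions follow.

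(iii) Let $h(1)=c$. If $c$ is right regular, then $h$ is injective, so it has a left inverse. Thus $\ov c$ is a unit by (i) and (ii). Conversely, if $\ov c$ is a unit, then so is $h$, and $c$ is right regular.
\end{proof}

We shall use the following observation three times.

\begin{lem}\label{l:rank}
Let $V$ be a finite-dimensional vector space over a division ring, let $c,t\in\End(V)$ and let $v\in\ker c$. If $t$ has rank one and $tv\notin\im c$, then $c+t$ has greater rank than $c$.
\end{lem}

\begin{proof}
The space $V$ is spanned by $\ker t$ and $v$. Hence $(c+t)(\ker t)=c(\ker t)=\im c$, while $(c+t)v=tv\notin\im c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
(i) Let $N_1,\dots,N_m$ be independent, pairwise isomorphic, non-zero right ideals. Then $z(N_i)=z$ does not depend on $i$, and the $[N_i]$ are generated by orthogonal idempotents. If $z\notin x$, these idempotents are all non-zero in $S_x$. Thus $m$ is bounded by Lemma~\ref{l:stalks}(i).

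(ii) Let $L=\{h\in H:h(M)\subseteq R\}$. Fix $x\in\X$, write $S_x=\End(V)$, and choose $c\in L$ with $c_x$ of maximal rank. Suppose there is $0\ne v\in\ker c_x$.

Choose $p_1,\dots,p_n\in H$ such that the $(p_i)_x$ have rank one and the vectors $(p_i)_xv$ span $V$. The module $M'=R+\sum_ip_i(M)$ is finitely generated and faithful. By \eqref{e:gen} there are $h_k\in H$ with $h_k(M')\subseteq R$ and $\sum_k\im(h_k)_x=V$. Then $h_kp_i\in L$, and the vectors $(h_kp_i)_xv$ span $V$. One of them is not in $\im c_x$, and Lemma~\ref{l:rank} contradicts the choice of $c$. Thus $c_x$ is a unit.

By Lemma~\ref{l:stalks}(ii) and compactness, there are a finite partition of $\X$ into clopen sets $U_j$ and elements $c_j\in L$, with $(c_j)_x$ a unit for all $x\in U_j$. By Lemma~\ref{l:lift} there are $g_j\in H$ such that $g_j(R)\subseteq R$, and $(g_j)_x$ is $1$ on $U_j$ and $0$ elsewhere. Then $h=\sum_jg_jc_j$ lies in $L$, and $\ov h$ is a unit. Hence $h$ is an automorphism.

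Finally, we have shown that every finitely generated submodule of $E$ is contained in a submodule $h^{-1}(R)\cong R$. Thus $E$ is a directed union of free modules, so it is flat.
\end{proof}

\begin{cor}\label{c:fractions}
\begin{itemize}
\item[(i)] If $c\in R$ is right regular and $r\in R$, then $c'r\in Rc$ for some right regular element $c'$.
\item[(ii)] $R_x$ is a left order in $S_x$ for every $x\in\X$.
\end{itemize}
\end{cor}

\begin{proof}
Given $q\in E$, there is an automorphism $h$ of $E$ such that $c'=h(1)$ and $r'=h(q)$ lie in $R$. The element $c'$ is right regular.

For (i), we can choose $q$ with $qc=r$, since $cR\cong R$ and $E$ is injective. Then $r'c=h(r)=c'r$.

For (ii), we have $\ov q=(\ov{c'})^{-1}\ov{r'}$, so every element of $S_x$ is a left fraction over $R_x$. It follows that a regular element of $R_x$ has zero left annihilator in $S_x$, so it is a unit there.
\end{proof}

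\section{Self-injective quotient rings}\label{s:criterion}
Let $Q$ be the maximal right ring of quotients of $R$. Recall from \cite[\S4.3]{Lambek} that $Q$ is right self-injective if and only if the evaluation map $H\to E$, $h\mapsto h(1)$, is bijective. In this case $Q$ is identified with $H$, an element $a\in R$ corresponding to the unique $h$ with $h(1)=a$.

\begin{proof}[Proof of Theorem \ref{t:criterion}]
(i) implies (ii) and (iii). Evaluation is always surjective. Let $h\in H$ satisfy $h(1)=0$, and let $q\in E$. By Theorem~\ref{t:structure} there is an automorphism $g$ of $E$ such that $c=g(1)$, $r=g(q)$ and $a=gh(g^{-1}(1))$ lie in $R$; to see this, we argue in two steps.

First choose an automorphism $g$ with $c=g(1)$ and $r=g(q)$ in $R$, and set $u=g^{-1}(1)$. Then $uc=1$ and $ur=q$. The element $c$ is right regular, so it is regular by (i). Next choose an automorphism $g'$ with $g'h(u)\in R$. We have $g'h(u)c=g'h(1)=0$, so $h(u)=0$. Thus $a=0$, and $h(q)=h(u)r=0$.

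This shows that evaluation is bijective, so (ii) holds and $Q=H$. Under this identification $g=c$, so $q=c^{-1}r$. Every regular element of $R$ is a unit in $Q$ by Lemma~\ref{l:stalks}(iii). Hence $Q$ is the classical left ring of quotients, which gives (iii) and the last assertion.

(ii) implies (i). The ring $R$ is a subring of $Q=H$, and every right regular element is a unit there by Lemma~\ref{l:stalks}(iii).

(iii) implies (i). Let $Q'$ be the classical left ring of quotients. If $d\in R$ is regular, then $dR$ is essential in $R$, being the image of $R$ under an automorphism of $E$. Given $0\neq d^{-1}r\in Q'$, there is therefore $x\in R$ with $0\ne rx\in dR$, so that $0\ne d^{-1}rx\in R$. Thus $R_R$ is essential in $Q'$. It follows that every right regular element of $R$ is right regular in $Q'$, and so has a left inverse in the right self-injective ring $Q'$.

Let $c\in R$ be right regular, and write its left inverse as $d^{-1}r$, so that $rc=d$. Then $\ov r=\ov d\,\ov c^{\,-1}$ is a unit. Hence $r$ is right regular, and has a left inverse in $Q'$. It also has the right inverse $cd^{-1}$. Thus $r$ and $c$ are units in $Q'$, and $c$ is regular.
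\end{proof}

\begin{cor}
Let $R$ be a right FPF ring.
\begin{itemize}
\item[(i)] $R$ is right self-injective if and only if every right regular element is a unit. In particular this holds if $R$ is an algebraic algebra over a field.
\item[(ii)] The conditions in Theorem~\ref{t:criterion} hold if $R$ is commutative, or is right nonsingular, or has the ascending chain condition on left annihilators.
\end{itemize}
\end{cor}

\begin{proof}
(i) Either condition implies that the conditions in Theorem~\ref{t:criterion} hold with $Q=R$, and this implies both. In an algebraic algebra, the minimal polynomial of a right regular element has non-zero constant term.

(ii) The commutative case is clear, and if $R$ is right nonsingular then it embeds in $S$, where right regular elements are units. For the last case, let $c$ be right regular and let $dc=0$ with $d\ne0$. Given $n$, choose $q\in E$ with $qc^n=d$, and an automorphism $h$ of $E$ with $h(q)\in R$. Then $h(q)$ lies in $\lann(c^{n+1})$ but not in $\lann(c^n)$. This contradicts the chain condition.
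\end{proof}

The reference for results of type (i) in the semiperfect case is Yousif \cite{You}, who characterizes self-injectivity there by the equality of the Jacobson radical and the singular ideal.

\section{The Ore condition}\label{s:ore}
In this section we prove Theorem~\ref{t:ore}. Corollary~\ref{c:fractions}(i) provides denominators which are right regular, and we need denominators which are regular on both sides.

Recall from Goldie's theorem that a left or right order in a simple artinian ring is prime, that each of its non-zero ideals contains a regular element, and that finitely many fractions have a common denominator, see \cite[\S\S10--11]{Lam}.

\begin{lem}\label{l:coset}
Let $T$ be a left or right order in a simple artinian ring $\Sigma$, let $I$ be a non-zero ideal of $T$ and let $s\in\Sigma$. Then $s+I$ contains a unit.
\end{lem}

\begin{proof}
By symmetry we may suppose that $T$ is a left order. If $d\in I$ is regular, then $s+I$ contains $(sd^{-1}+T)d$, so we may suppose that $I=T$.

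Write $\Sigma=\End(V)$ and choose $c\in s+T$ of maximal rank. Suppose there is $0\ne v\in\ker c$. Choose elements $p_i\in\Sigma$ of rank one such that the vectors $p_iv$ form a basis of $V$. Multiplying on the left by a common denominator, we may suppose that $p_i\in T$. Some $p_iv$ is not in $\im c$, so Lemma~\ref{l:rank} gives a contradiction.
\end{proof}

\begin{lem}\label{l:localore}
Let $R$ be right FPF, let $c\in R$ be right regular, let $r\in R$ and let $L=\{a\in R:ar\in Rc\}$. Let $\rho:R\to\Sigma$ be a homomorphism whose image is a right order in a simple artinian ring $\Sigma$, with $\rho(c)$ a unit. Then $\rho(L)$ contains a unit.
\end{lem}

\begin{proof}
Write $\Sigma=\End(V)$, with matrix units $e_{ij}$. Choose $a\in L$ with $\rho(a)$ of maximal rank, and suppose there is $0\neq v\in\ker\rho(a)$.

There is a unit $d$ of $\Sigma$ with all $e_{ij}d\in\rho(R)$. Fix $j$ such that the $j$th coordinate of $dv$ is non-zero, and choose $p_1,\dots,p_n\in R$ with $\rho(p_i)=e_{ij}d$. The $\rho(p_i)$ have rank one, and the vectors $\rho(p_i)v$ span $V$.

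Let $M$ be the module with generators $m_0,\dots,m_n$ and relations
\[
m_0p_ir=m_ic\qquad(1\le i\le n).
\]
Since $c$ is right regular, $m_0$ has zero annihilator. Thus $M$ is faithful, and so it is a generator.

If $\phi:M\to R$ is a homomorphism and $b=\phi(m_0)$, then $bp_ir=\phi(m_i)c$. It follows that $bp_i\in L$ and $\rho\phi(m_i)\in\rho(b)\Sigma$. As the trace of $M$ is $R$, the right ideals $\rho(b)\Sigma$ obtained in this way have sum $\Sigma$. Hence the vectors $\rho(bp_i)v$ span $V$. One of them is not in $\im\rho(a)$, and Lemma~\ref{l:rank} contradicts the choice of $a$.
\end{proof}

Now let $R$ be FPF. Besides the space $\X$, section~\ref{s:embed} applied to $R^{op}$ gives a second Stone space $\Y$, which we take to be disjoint from $\X$. For each $p\in\X\cup\Y$ we have a homomorphism $a\mapsto a_p$ from $R$ to a simple artinian ring. Its image is a left order if $p\in\X$, and a right order if $p\in\Y$. In particular its kernel $P_p$ is a prime ideal.

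We say that $a$ is \emph{invertible at $p$} if $a_p$ is a unit, or equivalently if $a$ is regular in $R/P_p$. Lemmas~\ref{l:lift} and~\ref{l:stalks} give the following.
\begin{itemize}
\item[(S1)] For $a\in R$, the points where $a_p=0$, and the points where $a$ is invertible, form clopen subsets of each space.
\item[(S2)] For a clopen subset $U$ of one of the spaces, there is $b_U\in R$ which is $1$ on $U$ and $0$ on the rest of that space.
\item[(S3)] An element is right regular if and only if it is invertible on $\X$, and left regular if and only if it is invertible on $\Y$.
\end{itemize}
We define
\[
Z=\bigcap_{x\in\X}P_x,\qquad Z'=\bigcap_{y\in\Y}P_y.
\]
The sets $\X_0=\{x\in\X:Z'\subseteq P_x\}$ and $\Y_0=\{y\in\Y:Z\subseteq P_y\}$ are closed by (S1), and hence compact.

\begin{lem}\label{l:primes}
If $x\in\X_0$ and $y\in\Y_0$, then $P_x=P_y$ or $P_x+P_y=R$.
\end{lem}

\begin{proof}
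We claim that $P_y$ contains $P_{x'}$ for some $x'\in\X$. Otherwise, by (S1) and compactness, there are $a_1,\dots,a_k\notin P_y$ such that one of them vanishes at each point of $\X$. Then $a_1Ra_2\cdots Ra_k\subseteq Z\subseteq P_y$, which is impossible since $P_y$ is prime.

If $x'\ne x$, then $P_x+P_{x'}=R$ by (S2). Thus $P_x+P_y\neq R$ implies $P_x\subseteq P_y$. By symmetry it also implies $P_y\subseteq P_x$.
\end{proof}

\begin{pro}\label{p:avoid}
If a left ideal $L$ of an FPF ring contains a right regular element $c_1$ and a left regular element $c_2$, then it contains a regular element.
\end{pro}

\begin{proof}
We first find an element of $L$ which is invertible on $\X_0\cup\Y_0$. Let $U$ be the clopen subset of $\Y$ where $c_1$ is not invertible. If $x\in\X_0$ and $y\in\Y_0\cap U$, then $c_1$ is regular modulo $P_x$ but not modulo $P_y$. Hence $P_x+P_y=R$ by Lemma~\ref{l:primes}, so there is an element which is $0$ at $x$ and $1$ at $y$.

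Fix $y\in\Y_0\cap U$. By (S1) and compactness, a finite product $t^{(y)}$ of such elements is $0$ on $\X_0$ and $1$ near $y$. By compactness again, a finite product of the elements $1-t^{(y)}$ is $1$ on $\X_0$ and $0$ on $\Y_0\cap U$. Call this product $1-t'$, and let $t=b_Ut'$. Then $t$ is $0$ on $\X_0\cup(\Y_0\setminus U)$ and $1$ on $\Y_0\cap U$. Thus
\[
c_3=(1-t)c_1+tc_2\in L
\]
is invertible on $\X_0\cup\Y_0$.

Next, for each $x\in\X$ there is $u\in Z'$ such that $c_3+uc_1$ is invertible at $x$. If $x\in\X_0$, take $u=0$. Otherwise $Z'$ has non-zero image in $R_x$, and we apply Lemma~\ref{l:coset} with $s=(c_3)_x(c_1)_x^{-1}$.

By (S1) and compactness, there are a finite partition of $\X$ into clopen sets $U_j$ and elements $u_j\in Z'$, with $c_3+u_jc_1$ invertible on $U_j$. Then $u=\sum_jb_{U_j}u_j$ lies in $Z'$, and $c_3+uc_1$ is invertible on $\X$. In the same way there is $v\in Z$ such that $c_3+vc_2$ is invertible on $\Y$.

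Since $u$ vanishes on $\Y$ and $v$ vanishes on $\X$, the element $c_3+uc_1+vc_2\in L$ is invertible on both spaces. It is regular by (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ore}]
Let $c\in R$ be regular, let $r\in R$, and consider the left ideal $L=\{a\in R:ar\in Rc\}$. It contains a right regular element by Corollary~\ref{c:fractions}(i).

By (S3), $c$ is invertible on $\Y$. Thus Lemma~\ref{l:localore} shows that for each $y\in\Y$, some element of $L$ is invertible at $y$. Using compactness and (S1), choose a finite partition of $\Y$ into clopen sets $U_j$ and elements $a_j\in L$ invertible on $U_j$. Then $\sum_jb_{U_j}a_j\in L$ is left regular.

By Proposition~\ref{p:avoid}, $L$ contains a regular element. This is the left Ore condition, and the right Ore condition follows on passing to $R^{op}$. Hence $R$ has a classical left and right ring of quotients. The last assertion is Theorem~\ref{t:criterion}, applied to $R$ and to $R^{op}$.
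\end{proof}

\end{document}
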